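\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}

\newcommand{\KK}{\mathbbm{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Th}{\widetilde{\Theta}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\EKP}{\mathsf{EKP}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
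\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\repp}{rep_{proj}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\udim}{\underline{\dim}}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Stability of Steiner Bundles]{Stable Kronecker Representations and Stable Steiner Bundles on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a representation of the $r$-Kronecker quiver that defines a Steiner bundle on $\Gr_d(\KK^r)$, where $\KK$ is algebraically closed of any characteristic. We prove that this bundle is semistable if and only if $M$ is, provided $\dim M_2\ge (r-\frac1d)\dim M_1$, and that the same holds for stability when the inequality is strict. The constant $r-\frac1d$ is optimal for all $r$ and $d$. We also show that every Steiner bundle on $\PP^{r-1}$ given by an elementary representation is stable. These results extend theorems of Bissinger and Farnsteiner on the projective plane.
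\end{abstract}

\maketitle

\section*{Introduction}

A Steiner bundle on the Grassmannian $\Gr_d(\KK^r)$ is the cokernel $\Th_d(M)$ of a fiberwise injective map $M_1\otimes\cU\lra M_2\otimes\cO$, where $\cU$ is the universal subbundle. Such a map is a representation $M$ of the Kronecker quiver $K_r$. The representations that occur form the category $\repp(K_r,d)$, which for $d=1$ is also written $\EKP(K_r)$. Both $M$ and $\Th_d(M)$ carry a notion of stability, the first being a condition of linear algebra. If the bundle is (semi)stable, then so is the representation. This article deals with the converse.

Following Drezet \cite{Dr87}, Bissinger and Farnsteiner \cite[Thm.~B]{BF24} proved the converse on $\PP^2$ for $\dim M_2\ge2\dim M_1$, with strict inequality in the stable case. They also showed that Steiner bundles on $\PP^2$ given by elementary representations are stable. Karpov \cite{Ka93} had studied the related problem on the quadric surface. In higher dimension, the results we know of concern special classes of Steiner bundles on $\PP^{r-1}$: those of rank $r-1$ (Bohnhorst and Spindler \cite{BS92}), the exceptional ones (Brambilla \cite{Br08}), and the general ones (Huizenga \cite{Hu13}; Coskun, Huizenga and Smith \cite{CHS22}). Recently, Anghel and Chindea \cite{AC26} bounded the instability of any bundle on $\PP^{r-1}$ in terms of its cohomology table. Their bound yields semistability for supernatural bundles, whose slopes lie in $\frac1{r-1}\ZZ$.

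Our first result applies to every Grassmannian and involves no genericity assumption. \textit{Throughout, $\KK$ is an algebraically closed field of arbitrary characteristic, $r\ge3$, and $d\in\{1,\dots,r-1\}$.} We write $\nu(M):=\dim M_2/\dim M_1$.

\begin{ThmA} Let $M\in\repp(K_r,d)$ be non-zero.
\begin{enumerate}
\item If $\nu(M)\ge r-\frac1d$, then $\Th_d(M)$ is semistable if and only if $M$ is semistable.
\item If $\nu(M)>r-\frac1d$, then $\Th_d(M)$ is stable if and only if $M$ is stable.
\item The bound is optimal: for every $\nu_0<r-\frac1d$ there is a stable $M'\in\repp(K_r,d)$ with $\nu_0<\nu(M')<r-\frac1d$ such that $\Th_d(M')$ is not semistable.
\end{enumerate}
\end{ThmA}

For $(r,d)=(3,1)$, parts (1) and (2) are the theorem of \cite{BF24} quoted above. The proof given there uses the Beilinson spectral sequence of $\PP^2$. We use instead the principle, familiar from Faltings' work \cite{Fa93}, that semistability is certified by a cohomologically orthogonal sheaf on a curve. Test sheaves on curves also underlie \cite{Hu13,AC26}. The analogous principle for quivers is due to Derksen and Weyman \cite{DW00} and to Schofield and Van den Bergh \cite{SV01}. What is new here is a way of passing from one to the other: we construct a rational surface over $\Gr_d(\KK^r)$ on which a test representation can be turned into a test sheaf.

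The paper is organized as follows. Section \ref{S:Pre} fixes notation and supplies the test representations. The surface is constructed in Section \ref{S:Surf}, and Theorem A is proved in Section \ref{S:Stab}. Section \ref{S:El} treats elementary representations, which need not satisfy the bound of Theorem A and require a separate argument. Together with the applications in Section \ref{S:Appl}, this gives our second result. Its first two parts remove the hypothesis $r=3$ from the remaining assertions of \cite[Thm.~B]{BF24}.

\begin{ThmB} The following statements hold:
\begin{enumerate}
\item If $M\in\EKP(K_r)$ is elementary, then $\Th_1(M)$ is stable.
\item Let $\cC$ be an Auslander--Reiten component of $K_r$ that contains an elementary representation. For $M\in\cC\cap\EKP(K_r)$, the Harder--Narasimhan filtration of $\Th_1(M)$ consists of Steiner bundles, and its factors are stable.
\item For every non-zero $N\in\repp(K_r,d)$, the functor $\Th_d$ sends the Harder--Narasimhan filtration of the shift $\sigma_{K_r}^{-1}(N)$ to that of $\Th_d(\sigma_{K_r}^{-1}(N))$.
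\item Every exceptional Steiner bundle on $\Gr_d(\KK^r)$ is stable.
\end{enumerate}
\end{ThmB}

\section{Preliminaries}\label{S:Pre}

\subsection{Representations and Steiner bundles}
We use the notation of \cite{BF24}. Let $A_r\cong\KK^r$ be the arrow space of $K_r$. A representation $M$ consists of finite-dimensional spaces $M_1,M_2$ and a linear map $\psi_M:A_r\otimes M_1\lra M_2$, written $v\otimes m\mapsto v.m$. For $\fv\in\Gr_d(A_r)$, let $\psi_{M,\fv}$ be the restriction of $\psi_M$ to $\fv\otimes M_1$. Then $M\in\repp(K_r,d)$ means that all $\psi_{M,\fv}$ are injective. The Euler form is $\langle x,y\rangle=x_1y_1+x_2y_2-rx_1y_2$, so that
\[\langle\udim M,\udim N\rangle=\dim\Hom_{K_r}(M,N)-\dim\Ext^1_{K_r}(M,N).\]

The shift functor $\sigma_{K_r}$ is left exact, and $\sigma_{K_r}(M)$ has the spaces $(\ker\psi_M,M_1)$. Its square is the Auslander--Reiten translation $\tau_{K_r}$. The indecomposable preprojective representations $P_i=\sigma_{K_r}^{-i}(P_0)$ have dimension vectors $(0,1)$, $(1,r)$, $(r,r^2-1),\dots$, and their duals are the indecomposable preinjective ones.

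On $\Gr_d(A_r)$ we have the universal sequence $(0)\to\cU\to A_r\otimes\cO\to\cQ\to(0)$. The class $\sigma_1=c_1(\cQ)$ generates the Picard group, and the degree of a coherent sheaf is defined by $c_1(\cF)=\deg(\cF)\sigma_1$. For any representation $M$, let $\Th_d(M)$ be the cokernel of the map $M_1\otimes\cU\lra M_2\otimes\cO$ with fibers $\psi_{M,\fv}$. We shall need the following facts from \cite{BF24}.
\begin{enumerate}
\item[(F1)] The functor $\Th_d$ is right exact, and it is exact on $\repp(K_r,d)$. For non-zero $M\in\repp(K_r,d)$, the bundle $\Th_d(M)$ has degree $\dim M_1$ and rank $\dim M_2-d\dim M_1>0$. See \cite[\S3.2, (3.3.2), (2.3.2)]{BF24}.
\item[(F2)] The category $\repp(K_r,d)$ is closed under subrepresentations, extensions and $\sigma_{K_r}^{-1}$. See \cite[(2.2.1), (2.2.3)]{BF24}.
\item[(F3)] If $x_2-dx_1\ge d(r-d)$, then a general representation of dimension vector $x$ belongs to $\repp(K_r,d)$. See \cite[(2.2.4)]{BF24}.
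\end{enumerate}

\subsection{Stability}
For sheaves, (semi)stability refers to the slope $\mu=\deg/\rk$.

\begin{Definition}
For $M\ne(0)$, put $\nu(M):=\dim M_2/\dim M_1\in[0,\infty]$. We call $M$ \textit{semistable} (\textit{stable}) if $\nu(N)\ge\nu(M)$ ($\nu(N)>\nu(M)$) for every $(0)\subsetneq N\subsetneq M$.
\end{Definition}

For non-zero $M\in\repp(K_r,d)$ we have $\mu(\Th_d(M))=1/(\nu(M)-d)$, so this agrees with the notion of \cite{BF24}. The semistable representations with a given value of $\nu$ form an abelian category whose simple objects are the stable ones. Every representation has a Harder--Narasimhan filtration, whose factors are semistable with strictly increasing $\nu$.

\begin{Lem}\label{L:proj}
If $M\notin\repp(K_r,d)$, then $M$ has a non-zero subrepresentation $N$ with $\nu(N)\le r-\frac1d$.
\end{Lem}

\begin{proof}
A non-zero element of $\ker\psi_{M,\fv}$ lies in $A_r\otimes T$ for a subspace $T\subseteq M_1$ with $1\le\dim T\le d$. The subrepresentation $N=(T,A_r.T)$ satisfies $\dim N_2\le r\dim T-1$.
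\end{proof}

The next result is \cite[(6.1.1)]{BF24} and the remark following it. We include the short proof for arbitrary $d$.

\begin{Prop}\label{P:easy}
Let $M\in\repp(K_r,d)$ be non-zero. If $\Th_d(M)$ is (semi)stable, then so is $M$.
\end{Prop}

\begin{proof}
Let $(0)\subsetneq N\subsetneq M$, and let $\cG$ be the image of $\Th_d(N)\lra\Th_d(M)$. Since $\HH^0(\cU)=(0)$, the space $N_2\neq(0)$ injects into $\HH^0(\cG)$, so that $\cG\ne(0)$. The kernel of the map embeds into $(M_1/N_1)\otimes\cU$, and hence into a trivial bundle. Its degree is therefore at most $0$, which gives $\mu(\cG)\ge\mu(\Th_d(N))$. This settles the semistable case. If $\nu(N)=\nu(M)$, then also $\rk\cG\le\rk\Th_d(N)<\rk\Th_d(M)$, so that $\Th_d(M)$ is not stable.
\end{proof}

\subsection{General representations}
Let $\rep(x)$ be the affine space of representations on $(\KK^{x_1},\KK^{x_2})$. The dimension counts below are of the kind used by Schofield \cite{Sc92}. The first result is well known.

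\begin{Lem}\label{L:gen}
Let $x_1,x_2>0$ and $\nu:=x_2/x_1$. If $\nu+\nu^{-1}<r$, then a general element of $\rep(x)$ is stable.
\end{Lem}

\begin{proof}
Write $x=z+y$ with $z,y\in\ZZ_{\ge0}^2$ non-zero and $z_2\le\nu z_1$. Then $y_2\ge\nu y_1$ and $z_1,y_2>0$. The pairs consisting of an element of $\rep(x)$ and a subrepresentation of dimension vector $z$ form a variety of dimension $\dim\rep(x)+\langle z,y\rangle$. Now $\langle z,y\rangle\le z_1y_2(\nu^{-1}+\nu-r)<0$.
\end{proof}

For $\epsilon=0$, the next result is a form of the orthogonality theorem of \cite{DW00,SV01}. The case $\epsilon=1$ will serve to detect stability.

\begin{Prop}\label{P:test}
Let $\udim M=(a,b)$ with $a>0$, and let $\fv_1,\dots,\fv_l\in\Gr_d(A_r)$. Suppose that one of the following holds:
\begin{itemize}
\item $\epsilon=0$, $M$ is semistable and $\nu(M)\ge r-\frac1d$;
\item $\epsilon=1$, $M$ is stable and $\nu(M)>r-\frac1d$.
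\end{itemize}
Then there is a representation $X$, of dimension vector $x$, such that
\begin{enumerate}
\item[(a)] $x_2>0$, $x_2\ge dx_1$ and $\langle\udim M,x\rangle=\epsilon a$, and
\item[(b)] the evaluation map $\Hom_{K_r}(M,X)\otimes M\lra X$ is injective, and for its cokernel $Y$ all maps $\psi_{Y,\fv_i}$ are injective.
\end{enumerate}
\end{Prop}

\begin{proof}
Semistability forces $\psi_M$ to be surjective, so $\kappa:=ra-b\ge0$. The hypothesis on $\nu(M)$ reads $a\ge d\kappa+\epsilon$. Put $x:=(n\kappa+\epsilon,na)$ with $n\gg0$. Then
\[(\ast)\qquad\langle z,x\rangle=\epsilon z_1+n(az_2-bz_1)\qquad\text{for all } z\in\ZZ^2,\]
and (a) follows. Let $T$ be stable with $\nu(T)=\nu(M)$. The number $h:=\langle\udim T,x\rangle=\epsilon\dim T_1$ does not depend on $n$.

\medskip
(i) \textit{For $n\gg0$ and general $X\in\rep(x)$, we have $\dim\Hom_{K_r}(T,X)=h$, and the evaluation map $T^h\lra X$ is injective.}

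\smallskip\noindent
Let $Z$ be a representation of dimension vector $z$. Consider the pairs $(\iota,X)$, where $X\in\rep(x)$ and $\iota:Z\lra X$ is a monomorphism. If there are any, they form an affine bundle over the variety of pairs of injective linear maps $Z_i\lra\KK^{x_i}$. This is an irreducible variety $I(Z)$ of dimension
\[z_1x_1+z_2x_2+r(x_1-z_1)x_2=\dim\rep(x)+\langle z,x\rangle.\]
The quotients $Z$ of $T^{h+1}$ are parametrized by a projective variety that does not depend on $n$. Such a quotient either is isomorphic to some $T^i$, or satisfies $az_2-bz_1\le-1$. By ($\ast$), no quotient of the second kind embeds into a general $X$ once $n$ is large.

Next, $\dim I(T^{h+1})=\dim\rep(x)+h(h+1)$. The group $\Aut(T^{h+1})$, of dimension $(h+1)^2$, acts freely on the fibers of $I(T^{h+1})\lra\rep(x)$. Hence $T^{h+1}$ does not embed into a general $X$ either.

Thus the image of every map $T^{h+1}\lra X$ is isomorphic to $T^i$ for some $i\le h$. Since $\dim\Hom_{K_r}(T,T^i)=i$, we get $\dim\Hom_{K_r}(T,X)\le h$, and the Euler form gives equality. The image $T^i$ of the evaluation map receives $h$ independent maps from $T$, so that $i=h$. \hfill$\diamond$

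\medskip
If $\epsilon=0$, we apply (i) to the stable composition factors of $M$ and obtain $\Hom_{K_r}(M,X)=(0)$ for general $X$. As $x_2\ge dx_1$, the maps $\psi_{X,\fv_i}$ are injective for general $X$ as well.

If $\epsilon=1$, we take $T=M$. By (i), the map $I(M^h)\lra\rep(x)$ is dominant. For large $n$, the vector $y:=x-h(a,b)$ satisfies $y_2\ge dy_1$. Injectivity of all $\psi_{Y,\fv_i}$ for the cokernel $Y$ of $\iota$ is an open condition on $I(M^h)$. It holds for $X=M^h\oplus Y$ with $Y\in\rep(y)$ general. Since $I(M^h)$ is irreducible, a general pair $(\iota,X)$ satisfies both this condition and (i), and (b) follows.
\end{proof}

\section{Test surfaces}\label{S:Surf}

A sheaf is called \textit{acyclic} if all of its cohomology groups, including $\HH^0$, vanish. Given a morphism to $\Gr_d(A_r)$, we denote the pull-backs of $\cU$ and $\cQ$ by the same letters.

\begin{Definition}
A \textit{test surface} $(S,\zeta,\cB,D)$ consists of a smooth irreducible projective surface $S$, a morphism $\zeta:S\lra\Gr_d(A_r)$, a line bundle $\cB$ and a reduced effective divisor $D$ on $S$ such that
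\begin{enumerate}
\item[(T1)] $\cB\otimes\cU$ and $\cB\otimes\cQ^\vee$ are acyclic,
\item[(T2)] $\cB$ and $\cB\otimes\cEnd(\cU)$ have no higher cohomology, and their sections satisfy $\HH^0(\cB\otimes\cEnd(\cU))=\HH^0(\cB)\cdot\id\ne(0)$,
\item[(T3)] $\cB(-D)$ and $\cB(-D)\otimes\cU^\vee$ are acyclic.
\end{enumerate}
\end{Definition}

These conditions persist if $\zeta$ is replaced by $g\circ\zeta$ for $g\in\GL(A_r)$.

\subsection{Two lemmas on the projective line}

\begin{Lem}\label{L:P1}
Let $\cW$ be a globally generated bundle on $\PP^1$ of degree $sn$, where $s\ge1$ and $n\ge0$. Then there is an exact sequence
\[(0)\lra\cO(-s)^n\lra\cO^{n+\rk\cW}\lra\cW\lra(0).\]
\end{Lem}

\begin{proof}
For $n=0$ the bundle is trivial. Let $n>0$, and let $\cW'$ be the extension of $\cW$ by $\cO(-s)$ with class $\xi\in\Ext^1(\cW,\cO(-s))=\HH^0(\cW(s-2))^\ast$. The connecting map
\[\HH^0(\cW(-1))\lra\HH^1(\cO(-s-1))=\HH^0(\cO(s-1))^\ast\]
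is surjective unless $\xi$ annihilates $g\cdot\HH^0(\cW(-1))$ for some non-zero $g\in\HH^0(\cO(s-1))$. This space has dimension $sn\ge s$, while $[g]$ varies in $\PP^{s-1}$. For general $\xi$ we therefore have $\HH^1(\cW'(-1))=(0)$, so that $\cW'$ is globally generated of degree $s(n-1)$. Apply the inductive hypothesis to $\cW'$. The kernel of the composite $\cO^{n+\rk\cW}\to\cW'\to\cW$ is an extension of $\cO(-s)$ by $\cO(-s)^{n-1}$, and it splits.
\end{proof}

Let $p\ge1$. We write $\lambda_1,\dots,\lambda_p$ for the coordinates on $\KK^p$ and put $\lambda_0:=\lambda_1+\dots+\lambda_p$.

\begin{Lem}\label{L:ev}
There are pairwise disjoint subsets $Z_0,\dots,Z_p\subseteq\KK$, each of cardinality $2p$, with the following property. Put $Z:=\bigcup_jZ_j$, and $\lambda^c:=\lambda_j$ for $c\in Z_j$. Then the map
\[\KK^p\otimes\KK[t]_{\le2p+1}\lra\KK^Z\ ;\quad g\mapsto(\lambda^c(g(c)))_{c\in Z}\]
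is bijective.
\end{Lem}

\begin{proof}
For $h_0,\dots,h_p\in\KK[t]_{\le2p}$, linear independence of $h_0,th_0,\dots,h_p,th_p$ is an open condition. It holds for $h_j=t^{2j}$. We may thus choose such $h_j$ of degree $2p$ with square-free product. Let $Z_j$ be the set of roots of $h_j$. If $g$ lies in the kernel, then $\lambda_j(g)=h_j\ell_j$ with $\deg\ell_j\le1$, and $h_0\ell_0=\sum_{j\ge1}h_j\ell_j$. Hence $g=0$. Both spaces have dimension $2p(p+1)$.
\end{proof}

\subsection{The construction}

\begin{Thm}\label{T:surf}
A test surface exists for all $r$ and $d$.
\end{Thm}

\begin{proof}
Put $p:=\min\{d,r-d\}$, $q:=r-p\geq 2$ and $s:=2p$, and let $Z$ be as in Lemma \ref{L:ev}. Let $(t,y)$ be affine coordinates on $\PP^1\times\PP^1$. We let $S$ be the blow-up of the points $(c,c^{p+1})$, $c\in Z$, with exceptional curves $E_c$. Let $\pi:S\lra\PP^1$ be given by $t$. We write $\cO(i,j)$ for the pull-back of $\cO(i)\boxtimes\cO(j)$, so that $\cO(i,0)=\pi^\ast\cO(i)$. Define
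\[\cB:=\cO(s-1,0)\qquad\text{and}\qquad\cA:=\ker\Big(\KK^p\otimes\cO(q+1,1)\xrightarrow{(\lambda^c)}\bigoplus_{c\in Z}\cO_{E_c}\Big).\]
The bundle $\cB$ has $s$ independent sections and no higher cohomology.

Over a neighborhood of $c\in Z$ we have $\cA\cong\cN^{p-1}\oplus\cN(-E_c)$, where $\cN:=\cO(0,1)$ and the first summand corresponds to $\ker\lambda^c$. Each of $\cN$ and $\cN(-E_c)$ is locally the pull-back of the relative $\cO(1)$ from a $\PP^1$-bundle. For $\cN(-E_c)$, that bundle arises by contracting the other component of $\pi^{-1}(c)$. Moreover, $R\pi_\ast\cO(E_c)=\cO$ and $R\pi_\ast\cO(-E_c)=\cO(-c)$. It follows that $\cA$ is a bundle of rank $p$, that $\pi^\ast\pi_\ast\cA\lra\cA$ is surjective, and that
\[R\pi_\ast\cA^\vee=0,\qquad R^1\pi_\ast\cA=(0)=R^1\pi_\ast\cEnd(\cA).\]
In particular, $\cB\otimes\cA^\vee$ is acyclic.

\medskip
(i) \textit{We have $\HH^0(\cB\otimes\cEnd(\cA))=\HH^0(\cB)\cdot\id$, and the higher cohomology vanishes.}

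\smallskip\noindent
By the local description, $\pi_\ast\cEnd(\cA)$ is the sheaf of regular $(p\times p)$-matrices $\varphi$ on $\PP^1$ such that $\varphi(c)$ preserves $\ker\lambda^c$ for each $c\in Z$. A section of its twist by $\cO(s-1)$ is a matrix polynomial of degree at most $s-1$. It preserves $\ker\lambda_j$ at the $s$ points of $Z_j$, and hence everywhere. A matrix preserving the $p+1$ hyperplanes $\ker\lambda_j$ is scalar. This determines $\HH^0$, which has dimension $s$. The Euler characteristic equals $p^2s-(p-1)|Z|=s$, so that $\HH^1=(0)$. \hfill$\diamond$

\medskip
(ii) \textit{There is an exact sequence $(0)\to\cK\to\cO_S^r\to\cA\to(0)$ such that $\cB\otimes\cK$ is acyclic.}

\smallskip\noindent
The bundle $\cW:=\pi_\ast\cA$ is the kernel of a surjection $\KK^p\otimes\KK^2\otimes\cO(q+1)\lra\KK^Z$. It has rank $2p$ and degree $s(q-p)$. The space $\HH^1(\cW(-1))$ is the cokernel of the map
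\[(g,g')\mapsto\big(\lambda^c(g(c)+c^{p+1}g'(c))\big)_{c\in Z},\qquad g,g'\in\KK^p\otimes\KK[t]_{\le q}.\]
As $q\ge p$, Lemma \ref{L:ev} shows that this map is surjective. Hence $\cW$ is globally generated. Lemma \ref{L:P1} provides a surjection $\cO^r\lra\cW$ with kernel $\cO(-s)^{q-p}$. It induces a surjection $\cO_S^r\lra\cA$ whose kernel satisfies $R\pi_\ast\cK=\cO(-s)^{q-p}$. Twisting by $\cO(s-1)$ gives the claim. \hfill$\diamond$

\medskip
Suppose that $p=d$. The dual of the sequence in (ii) defines a morphism $\zeta$ with $\cU=\cA^\vee$ and $\cQ^\vee=\cK$, so (T1) and (T2) hold. Let $D$ be the preimage of a smooth curve of bidegree $(q-1,1)$ that avoids the centers of the blow-up. Then $\cB(-D)=\cO(s-q,-1)$ is acyclic. The bundle $\cB(-D)\otimes\cU^\vee$ is the kernel of the surjection $\KK^p\otimes\cO(2p+1,0)\lra\bigoplus_c\cO_{E_c}$. It is acyclic by Lemma \ref{L:ev}. This gives (T3).

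Suppose that $p<d$. The sequence in (ii) defines a morphism $\zeta$ with $\cU=\cK$ and $\cQ=\cA$, so (T1) holds. By (T1) and the universal sequence,
\[\HH^i(\cB\otimes\cEnd(\cU))\cong\HH^{i+1}(\cB\otimes\cU\otimes\cQ^\vee)\cong\HH^i(\cB\otimes\cEnd(\cQ))\]
for all $i$. Hence (T2) follows from (i) by comparing dimensions. Let $D$ be the union of $s$ distinct smooth fibers of $\pi$. Then $\cB(-D)=\pi^\ast\cO(-1)$ is acyclic, and so is $\cB(-D)\otimes\cQ^\vee$ because $R\pi_\ast\cA^\vee=0$. The dual of the universal sequence now yields (T3).
\end{proof}

\section{Stability of Steiner bundles}\label{S:Stab}

\subsection{Test sheaves}
Let $(S,\zeta,\cB,D)$ be a test surface. Put $H:=\HH^0(\cB)$ and $s:=\dim H$. For coherent sheaves on $S$ we write $\chi(\cG,\cT):=\sum_i(-1)^i\dim\Ext^i(\cG,\cT)$.

\begin{Prop}\label{P:sheaf}
Let $X$ be a representation of dimension vector $x$ such that $\psi_{X,\fv}$ is injective for some $\fv\in\zeta(S)$. Then $\zeta^\ast\Th_d(X)\otimes\cB$ has a torsion quotient $\cT$ with the following properties:
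\begin{enumerate}
\item The quotient map is bijective on the fibers at all points of $D$.
\item For every representation $M$, the natural map
\[\Hom_{K_r}(M,X)\otimes H\lra\Hom(\zeta^\ast\Th_d(M),\cT)\]
is bijective.
\item If $\cG$ is a coherent sheaf on $S$ with $c_1(\cG)=c\,\zeta^\ast\sigma_1$, then
\[\chi(\cG,\cT)=s\big(x_2\rk\cG-c\,((r-d)x_2-x_1)\big).\]
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\cX:=\zeta^\ast\Th_d(X)$ and $\ell:=x_2-dx_1$. Since $S$ is irreducible, there is $z\in S\smallsetminus D$ such that $\psi_{X,\zeta(z)}$ is injective. Choose $w_1,\dots,w_\ell\in X_2$ spanning a complement of its image. The $w_i$ and the inclusion $\cB(-D)\subseteq\cB$ define a map $\cB(-D)^\ell\lra X_2\otimes\cB$, which vanishes along $D$. The resulting map
\[(X_1\otimes\cU\otimes\cB)\oplus\cB(-D)^\ell\lra X_2\otimes\cB\]
is bijective at $z$. It is therefore injective, and its cokernel $\cT$ is a torsion sheaf satisfying (1). We obtain exact sequences
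\begin{gather*}
(0)\lra X_1\otimes\cU\otimes\cB\lra X_2\otimes\cB\lra\cX\otimes\cB\lra(0),\\
(0)\lra\cB(-D)^\ell\lra\cX\otimes\cB\lra\cT\lra(0).
\end{gather*}

By (T1) we have $\Ext^i(\cU,\cB)=A_r^\ast\otimes\HH^i(\cB)$ for all $i$. Applying (T1) and (T2) to the first sequence and (T3) to the second, we find
\[\Hom(\cO,\cT)=X_2\otimes H,\qquad\Hom(\cU,\cT)=\big(\Hom_\KK(A_r,X_2)/X_1\big)\otimes H,\]
and all higher Ext-groups vanish. Here $X_1$ is embedded via $\psi_X$. Consequently, $\Hom(\zeta^\ast\Th_d(M),\cT)$ is the tensor product of $H$ with the kernel of
\[\Hom_\KK(M_2,X_2)\lra\Hom_\KK\big(M_1,\Hom_\KK(A_r,X_2)/X_1\big).\]
This kernel is $\Hom_{K_r}(M,X)$, which proves (2).

As $\cT$ has rank $0$, the Riemann--Roch theorem gives
\[\chi(\cG,\cT)=\rk(\cG)\chi(\cT)-c_1(\cG)\cdot c_1(\cT).\]
We have seen that $\chi(\cT)=sx_2$ and $\chi(\cU,\cT)=s(rx_2-x_1)$. Taking $\cG=\cU$, we get $\zeta^\ast\sigma_1\cdot c_1(\cT)=s((r-d)x_2-x_1)$, and (3) follows.
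\end{proof}

\subsection{The main result}
Together with Proposition \ref{P:easy}, the following result proves parts (1) and (2) of Theorem A.

\begin{Thm}\label{T:main}
Let $M\in\repp(K_r,d)$ be non-zero.
\begin{enumerate}
\item If $M$ is semistable and $\nu(M)\ge r-\frac1d$, then $\Th_d(M)$ is semistable.
\item If $M$ is stable and $\nu(M)>r-\frac1d$, then $\Th_d(M)$ is stable.
\end{enumerate}
\end{Thm}

\begin{proof}
Write $\udim M=(a,b)$ and $\cF:=\Th_d(M)$. If $a=0$, then $\cF$ is trivial of rank $b$ and the assertions are clear. Let $a>0$. Put $\epsilon:=0$ in case (1) and $\epsilon:=1$ in case (2). Let $\cG$ be a torsion-free quotient of $\cF$ with $0<\rk\cG<\rk\cF$. We have to show that $\mu(\cG)\ge\mu(\cF)$, with strict inequality if $\epsilon=1$.

The locus $\Sigma$ where $\cG$ is not locally free has codimension at least $2$. Choose a test surface by Theorem \ref{T:surf}. After replacing $\zeta$ by a general translate, we may assume that $\zeta^{-1}(\Sigma)$ is finite. This uses only the dimension statement of Kleiman's theorem \cite{Kl74}, which holds in every characteristic. Let $\cG_S$ be $\zeta^\ast\cG$ modulo torsion. It is a quotient of $\zeta^\ast\cF$ of rank $\rk\cG$, and $c_1(\cG_S)=\deg(\cG)\zeta^\ast\sigma_1$.

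By (T3), no non-zero section of $\cB$ vanishes on the reduced divisor $D$. Hence there are points $z_1,\dots,z_l\in D\smallsetminus\zeta^{-1}(\Sigma)$ such that the map $H\lra\bigoplus_i\cB(z_i)$ to the fibers is injective.

Let $X$ be given by Proposition \ref{P:test} for the points $\fv_i:=\zeta(z_i)$, and let $\varphi_1,\dots,\varphi_h$ be a basis of $\Hom_{K_r}(M,X)$. We apply the Snake Lemma to $(0)\to M^h\to X\to Y\to(0)$ at $\fv_i$. It shows that $\psi_{X,\fv_i}$ is injective, and that
\[(\ast)\qquad(\Th_d(\varphi_1),\dots,\Th_d(\varphi_h)):\cF(\fv_i)^h\lra\Th_d(X)(\fv_i)\quad\text{is injective.}\]
Let $\cT$ be the sheaf attached to $X$ by Proposition \ref{P:sheaf}.

We claim that $\Hom(\cG_S,\cT)=(0)$. A non-zero map $\zeta^\ast\cF\lra\cT$ has the form $\sum_j\varphi_j\otimes\beta_j$, where the $\beta_j\in H$ are not all zero. Choose $i$ such that the $\beta_j(z_i)$ are not all zero. By Proposition \ref{P:sheaf}(1), the induced map on the fibers at $z_i$ is
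\[\cF(\fv_i)\lra\Th_d(X)(\fv_i)\otimes\cB(z_i)\ ;\quad e\mapsto\sum_j\Th_d(\varphi_j)(e)\otimes\beta_j(z_i).\]
By ($\ast$), it is injective. It therefore cannot factor through $\cG_S(z_i)$, which has dimension $\rk\cG<\rk\cF$. The claim follows.

Since $\cT$ is torsion and $\cG_S$ is torsion-free, Serre duality gives
\[\Ext^2(\cG_S,\cT)\cong\Hom(\cT,\cG_S\otimes\omega_S)^\ast=(0).\]
Thus $\chi(\cG_S,\cT)\le0$. The number $\gamma:=(r-d)x_2-x_1$ is positive, because $x_2>0$, $x_2\ge dx_1$ and $d(r-d)\ge2$. Proposition \ref{P:sheaf}(3) therefore yields $\mu(\cG)\ge x_2/\gamma$. On the other hand,
\[x_2\rk\cF-\gamma\deg\cF=x_2(b-da)-a\gamma=\langle\udim M,x\rangle=\epsilon a.\]
Hence $x_2/\gamma\ge\mu(\cF)$, with strict inequality if $\epsilon=1$.
\end{proof}

\subsection{Optimality of the bound}
We first find a stable representation whose structure map degenerates on the whole Grassmannian.

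\begin{Lem}\label{L:bad}
For every $\nu_0<r-\frac1d$ there is a stable representation $N$ with $\nu_0<\nu(N)\le r-\frac1d$ such that $\psi_{N,\fv}$ is not injective for general $\fv$.
\end{Lem}

\begin{proof}
Let $n\gg0$ and $W:=\HH^0(\cU(n))$. The inclusion $W\subseteq A_r\otimes\HH^0(\cO(n))$ corresponds to a linear map $\HH^0(\cO(n))^\ast\lra A_r\otimes W^\ast$, whose image we call $R$. Trivialize $\cO(n)$ at $\fv$. Evaluation of sections at $\fv$ is then an element $\omega_\fv\in R\cap(\fv\otimes W^\ast)$. Consider the representation $N':=(W^\ast,(A_r\otimes W^\ast)/R)$. We have
\[\nu(N')\ge r-\dim\HH^0(\cO(n))/\dim\HH^0(\cU(n)).\]
As $\cU$ has rank $d$, the right-hand side tends to $r-\frac1d$. We may thus assume that $\nu(N')>\nu_0$.

Let $N$ be a stable quotient of the last Harder--Narasimhan factor of $N'$, so that $\nu(N)\ge\nu(N')$. Since $\psi_N$ is surjective, $N_1^\ast\subseteq W$ contains a non-zero section. If this section does not vanish at $\fv$, then the image of $\omega_\fv$ in $\fv\otimes N_1$ is a non-zero element of $\ker\psi_{N,\fv}$. Lemma \ref{L:proj} and the stability of $N$ give $\nu(N)\le r-\frac1d$.
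\end{proof}

The proof of Theorem A(3) uses a standard device from the theory of bundles on curves: a non-split extension of stable objects with adjacent slopes is stable.

\begin{Thm}\label{T:sharp}
For every $\nu_0<r-\frac1d$ there is a stable $M\in\repp(K_r,d)$ with $\nu_0<\nu(M)<r-\frac1d$ such that $\Th_d(M)$ is not semistable.
\end{Thm}

\begin{proof}
As $d<r-\frac1d$, we may assume that $\nu_0>d$. Let $N$ be as in Lemma \ref{L:bad}, with $\udim N=(n_1,n_2)$. The kernel of $N_1\otimes\cU\lra N_2\otimes\cO$ is a non-zero subsheaf of a trivial bundle, so it has positive rank and degree at most $0$. Let $\cG$ be $\Th_d(N)$ modulo torsion. Then $\rk\cG>n_2-dn_1>0$ and $\deg\cG\le n_1$, whence
\[(\ast)\qquad\mu(\cG)<1/(\nu(N)-d).\]

Let $e$ be the primitive vector on the ray of $\udim N$, and choose $m\in\ZZ^2$ with $e_1m_2-e_2m_1=1$. We add a large multiple of $e$ to $m$. Then $m_2/m_1$ exceeds $\nu(N)$ and is as close to it as we please. Since $d<\nu(N)\le r-\frac1d$, we have $\nu(N)+\nu(N)^{-1}<r$. Hence Lemma \ref{L:gen} applies to $m$, and (F3) applies to $(m_1+n_1,m_2)$. We obtain $M''\in\repp(K_r,d)$ on the spaces $(\KK^{m_1}\oplus N_1,\KK^{m_2})$ whose subrepresentation $M'$ on $(\KK^{m_1},\KK^{m_2})$ is stable.

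Define $M$ on the spaces $(\KK^{m_1}\oplus N_1,\KK^{m_2}\oplus N_2)$ by
\[v.(w,w'):=\big(\psi_{M''}(v\otimes(w,w')),\,\psi_N(v\otimes w')\big).\]
Then $M\in\repp(K_r,d)$, and there is an exact sequence $(0)\to M'\to M\to N\to(0)$. It does not split, because $N\notin\repp(K_r,d)$. We have $\nu(N)<\nu(M)<\nu(M')$. For large $m$, the number $\nu(M)$ is so close to $\nu(N)$ that
\begin{enumerate}
\item[(a)] $\nu(P)>\nu(M)$ for every $(0)\subsetneq P\subsetneq N$, and
\item[(b)] $\mu(\cG)<1/(\nu(M)-d)=\mu(\Th_d(M))$, by ($\ast$).
\end{enumerate}
Since $\cG$ is a quotient of $\Th_d(M)$, this bundle is not semistable.

Suppose that $(0)\subsetneq P\subsetneq M$ satisfies $\nu(P)\le\nu(M)$. By (a) and the stability of $M'$, the map $P\lra N$ is surjective. As the sequence does not split, $P\cap M'\ne(0)$. Thus $Z:=M/P$ is a non-zero proper quotient of $M'$, and $\nu(N)<\nu(M)\le\nu(Z)<\nu(M')$. Since $m,e$ is a basis of $\ZZ^2$, this gives $\udim Z=\alpha m+\beta e$ with integers $\alpha,\beta\ge1$. That is impossible for a quotient of $M'$. Hence $M$ is stable, and Theorem \ref{T:main} forces $\nu(M)<r-\frac1d$.
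\end{proof}

\section{Elementary representations}\label{S:El}

In this section $d=1$. A non-zero regular representation is \textit{elementary} if it is not an extension of two non-zero regular representations. This property is preserved by $\sigma_{K_r}^{\pm1}$ and by duality. We use three known results.
\begin{enumerate}
\item[(E1)] The quotient of an elementary representation by a non-zero proper regular subrepresentation is preinjective \cite[(4.4)]{Ke96}.
\item[(E2)] Elementary representations belonging to $\EKP(K_r)$ are stable \cite[(6.2.3)]{BF24}.
\item[(E3)] If an elementary representation has dimension vector $(x,y)$ with $\frac2rx\le y\le x$, then $y\le r-1$ \cite[Thm.~A]{Bi24}.
\end{enumerate}

\subsection{Elementary representations below the bound}

\begin{Lem}\label{L:el}
Let $M\in\EKP(K_r)$ be elementary with $\udim M=(a,b)$ and $b\le(r-1)a$. Put $\kappa:=ra-b\geq a$, $j:=\lfloor b/r\rfloor$ and $k:=a-j\ge1$.
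\begin{enumerate}
\item We have $a\le r-1$.
\item For a subspace $T\subseteq M_1$, the map $A_r\otimes T\lra M_2$ is injective if $\dim T\le j$, and surjective if $\dim T>j$.
\item If $j,k\ge2$, then $\kappa>ka$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $a<b$. If $b\le ra/2$, apply (E3) to the dual of $M$, of dimension vector $(b,a)$. Otherwise apply it to $\sigma_{K_r}(M)$, of dimension vector $(\kappa,a)$.

(2) It suffices to show that the map is injective or surjective. If it is not injective, then $(T,A_r.T)$ has a non-projective indecomposable summand $X$. As $M$ is regular, $X$ is not preinjective. As $\dim X_1<r$, it is not preprojective. So $X$ is regular, and $M/X$ is preinjective or zero by (E1). A preinjective representation $I$ with $\dim I_1<r$ has $I_2=(0)$. Hence $A_r.T=M_2$.

(3) By (2), the space $\ker\psi_M$ of dimension $\kappa$ contains no non-zero tensor of rank at most $j$. Likewise, the subspace $M_2^\ast\subseteq(A_r\otimes M_1)^\ast$ contains no non-zero tensor of rank at most $k-1$. The tensors of rank at most $i$ form a cone of dimension $i(r+a-i)$. The dimension theorem thus gives
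\[b\ge j(r+k)\qquad\text{and}\qquad\kappa\ge(k-1)(r+j+1).\]
Adding these and using $b+\kappa=r(j+k)$, we get $r+j+1\ge(2j+1)k$. Hence $\kappa\ge k(k-1)(2j+1)$. For $j,k\ge2$ we have $(k-1)(2j+1)>j+k=a$.
\end{proof}

\subsection{Stability}
Step (i) below is Hoppe's method \cite{Ho84}, as used in \cite{BS92}. Step (iii) is Flanders' argument for spaces of matrices of bounded rank \cite{Fl62}.

\begin{Thm}\label{T:el}
If $M\in\EKP(K_r)$ is elementary, then $\Th_1(M)$ is stable.
\end{Thm}

\begin{proof}
By (E2) and Theorem \ref{T:main}, we may assume that $M$ is as in Lemma \ref{L:el}, whose notation we keep. Suppose that $\cF:=\Th_1(M)$ is not stable. Then there is an exact sequence $(0)\to\cH\to\cF\to\cG\to(0)$ of non-zero torsion-free sheaves with $\mu(\cH)\ge\mu(\cF)\ge\mu(\cG)$. Put $f:=\deg\cH>0$ and $c:=\deg\cG=a-f$. We have
\[(\ast)\qquad\rk\cH\le f(b-a)/a=f(r-1-\kappa/a).\]

(i) \textit{We have $f\ge2$ and $c<\rk\cG$.}

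\smallskip\noindent
Let $\rho:=\rk\cH$. The bundle $\bigwedge^\rho\cF$ has a resolution of length at most $\rho$ whose $i$-th term is $\Gamma^i(M_1)\otimes\bigwedge^{\rho-i}(M_2)\otimes\cO(-i)$, where $\Gamma^i$ is the divided power. If $\rho\le r-2$, it follows that $\HH^0((\bigwedge^\rho\cF)(-f))=(0)$. But $\det\cH$ provides a non-zero section. Hence $\rho\ge r-1$, and ($\ast$) gives $f\ge2$. Moreover, $\rk\cF>r-1\ge a$, so that $\mu(\cG)\le\mu(\cF)<1$. \hfill$\diamond$

\medskip
Fix $x\in A_r\smallsetminus\{0\}$ such that $\cG$ is locally free at $[x]$. Write the fiber of $\cG$ at $[x]$ as $M_2/K$, so that $x.M_1\subseteq K$. For $w\in A_r$, define
\[\alpha_w:M_1\lra M_2/K\ ;\quad m\mapsto w.m+K.\]
Let $v\in A_r$ be general. Then $\alpha_v$ has maximal rank among the $\alpha_w$, and $\cG$ is locally free along the line $L$ joining $[x]$ and $[v]$. Put $T:=\ker\alpha_v$ and $u:=\dim T$.

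\medskip
(ii) \textit{We have $\rk\alpha_v\le c$, that is, $u\ge f$.}

\smallskip\noindent
The kernel $\cK$ of $M_2\otimes\cO_L\lra\cG|_L$ has degree $-c$. It is the direct sum of $\HH^0(\cK)\otimes\cO_L$ and at most $c$ line bundles of negative degree. So $\HH^0(\cK)$ has codimension at most $c$ in the fiber $K$ of $\cK$ at $[x]$. The elements $m\in M_1$ with $x.m\in\HH^0(\cK)$ thus form a subspace of codimension at most $c$. For such $m$, both $x.m$ and $(x+\lambda v).m$ lie in the fiber of $\cK$ at $[x+\lambda v]$. Hence $v.m$ lies in this fiber for all $\lambda\ne0$, and then also for $\lambda=0$. This means that $m\in T$. \hfill$\diamond$

\medskip
(iii) \textit{We have $\rk\cG\le a-u+\dim M_2/(A_r.T+x.M_1+v.M_1)$.}

\smallskip\noindent
For every $w$ we have $\alpha_w(T)\subseteq\im\alpha_v$, since otherwise $\alpha_v+\lambda\alpha_w$ would have larger rank than $\alpha_v$ for general $\lambda$. The cokernel of $\alpha_v$ has dimension $\rk\cG-(a-u)$, and it is therefore a quotient of $M_2/(A_r.T+x.M_1+v.M_1)$. \hfill$\diamond$

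\medskip
If $u>j$, then $A_r.T=M_2$, and (ii) and (iii) give $\rk\cG\le c$. This contradicts (i). Hence $2\le u\le j$ and $\dim A_r.T=ru$. Let $\delta$ be the dimension of the kernel of the map
\[\eta:(\KK x\oplus\KK v)\otimes(M_1/T)\lra M_2/A_r.T\]
induced by $\psi_M$. Then (iii) reads $\rk\cG\le b-a-(r-1)u+\delta$. Equivalently, $\rk\cH\ge(r-1)u-\delta$. Since $f\le u$, comparison with ($\ast$) yields
\[(\ast\ast)\qquad\delta\ge u\kappa/a>0.\]

A tensor of rank $i\in\{1,2\}$ in $\ker\eta$ lifts to a non-zero element of $\ker\psi_M\cap(A_r\otimes T')$ for a subspace $T'\subseteq M_1$ of dimension $u+i$. Lemma \ref{L:el}(2) gives $u+i>j$. This leaves two cases.
\begin{itemize}
\item If $u=j-1$, then $\ker\eta\subseteq\KK^2\otimes\KK^{k+1}$ contains no tensor of rank $1$. Hence $\delta\le2(k+1)-(k+2)=k$.
\item If $u=j$, then $\delta\le2k$, with equality only if $\eta=0$.
\end{itemize}
In both cases $\delta\le uk$, and equality forces $u=j=2$ and $\eta=0$. By ($\ast\ast$) we get $\kappa\le ka$, so Lemma \ref{L:el}(3) implies $k=1$. As $\kappa\ge a$, we do have $\delta=uk$. Thus $\eta=0$, $a=3$ and $\rk\alpha_v=1$.

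The maps $\alpha_w$ now form a linear space of maps of rank at most $1$. Hence either all of them take values in $\im\alpha_v$, or all of them annihilate $T$. In the first case, the surjectivity of $\psi_M$ gives $\rk\cG=1=\rk\alpha_v\le c$, contrary to (i). In the second case, $\eta=0$ gives $v.M_1\subseteq A_r.T\subseteq K$, so that $\alpha_v=0$. This is again a contradiction.
\end{proof}

\section{Applications: Filtrations for Steiner bundles}\label{S:Appl}

\subsection{Projective spaces}
Theorem \ref{T:el} is part (1) of Theorem B. Part (2) follows from it by the argument given for $r=3$ in \cite[(6.7.4)]{BF24}.

\begin{Cor}
Let $\cC$ be an Auslander--Reiten component containing an elementary representation, and let $M\in\cC\cap\EKP(K_r)$. Then $\Th_1$ sends the quasi-composition series of $M$ to the Harder--Narasimhan filtration of $\Th_1(M)$, and all factors are stable.
\end{Cor}

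\begin{proof}
Elementary representations are quasi-simple, and $\tau_{K_r}^{\pm1}$ preserves them. Hence all quasi-simple vertices of $\cC$ are elementary. If $E\subseteq M$ is the quasi-socle, the successive quasi-composition factors of $M$ are $E,\tau_{K_r}^{-1}(E),\tau_{K_r}^{-2}(E),\dots$. They belong to $\EKP(K_r)$ by (F2), and the slopes of their bundles decrease strictly by \cite[(6.2.1)(3)]{BF24}. Now apply (F1) and Theorem \ref{T:el}.
\end{proof}

\subsection{Grassmannians}
The last result contains parts (3) and (4) of Theorem B.

\begin{Cor}\label{C:HN} The following statements hold:
\begin{enumerate}
\item Let $M\ne(0)$, and suppose that $\nu(M')>r-\frac1d$ for every non-zero $M'\subseteq M$. Then $M\in\repp(K_r,d)$, and $\Th_d$ sends the Harder--Narasimhan filtration of $M$ to that of $\Th_d(M)$.
\item The hypothesis of (1) holds for $M=\sigma_{K_r}^{-1}(N)$, whenever $N\in\repp(K_r,d)$ is non-zero.
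\item Every exceptional Steiner bundle on $\Gr_d(A_r)$ is stable.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) The Harder--Narasimhan factors of $M$ are semistable, and their values of $\nu$ increase strictly and exceed $r-\frac1d$. By Lemma \ref{L:proj}, they belong to $\repp(K_r,d)$. By (F1) and (F2), the functor $\Th_d$ yields a filtration of $\Th_d(M)$ whose factors have strictly decreasing slopes. These factors are semistable by Theorem \ref{T:main}.

(2) Let $(0)\ne M'\subseteq M$ have dimension vector $(m_1,m_2)$. We may assume that $m_1>0$ and that $\psi_{M'}$ is surjective. The simple representation of dimension vector $(1,0)$ is not a summand of $N$, so $\sigma_{K_r}(M)\cong N$. Hence $\sigma_{K_r}(M')$ is a non-zero subrepresentation of $N$, of dimension vector $(rm_1-m_2,m_1)$. By (F1) and (F2) we have $m_1>d(rm_1-m_2)$, which is the asserted inequality.

(3) The exceptional Steiner bundles are the $\Th_d(P_i)$ by \cite[(4.2.1)]{BF24}, and each $P_i$ is stable by the proof of \cite[(6.2.2)]{BF24}. We have $\nu(P_0)=\infty$, and (2) gives $\nu(P_i)>r-\frac1d$ for $i\ge1$. Theorem \ref{T:main}(2) applies.
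\end{proof}

\begin{Remark}
A regular component $\cC$ meets $\repp(K_r,d)$ in the cone of successors of a quasi-simple vertex $M_{\cC,d}$, see \cite[(4.3.1)]{BF24}. By (F2) and Corollary \ref{C:HN}(2), all successors of $\tau_{K_r}^{-1}(M_{\cC,d})$ satisfy the hypotheses of Theorem A(2) and Corollary \ref{C:HN}(1). These results thus cover the whole cone, except possibly for its boundary ray.
\end{Remark}

\end{document}
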